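\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Tan}{\mathcal T}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{A direct existence proof for the anisotropic\\
curvature flow of immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the theorem of Mercier, Novaga and
Pozzi that, for every norm $\varphi$ on the plane, a closed immersed
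$\varphi$-regular curve can be evolved by anisotropic curvature for a short time.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about closed plane curves, possibly with self-intersections,
which move according to the law
\begin{equation}\label{law}
u_t\cdot\nu=\varphi^\circ(\nu)\,\kappa_\varphi .
\end{equation}
Here $\varphi$ is an arbitrary norm on $\R^2$, $\varphi^\circ$ is its dual,
$\nu$ is the unit normal and $\kappa_\varphi$ is the anisotropic curvature
(see Section~\ref{secnot}). We give a new and shorter proof of the main theorem
of Mercier, Novaga and Pozzi \cite[Theorem~2]{MNP}: every closed
$\varphi$-regular curve is the initial datum of a $\varphi$-regular flow.

When the unit ball of $\varphi$ is smooth and uniformly convex, \eqref{law} is
parabolic, and local existence is due to Angenent \cite{An}; networks are
treated in this setting in \cite{KNP}. When the unit ball is a polygon and the
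curve is an admissible polygon, one is led to ordinary differential equations
\cite{AT,GiGu}. For a general norm, Chambolle and Novaga \cite{CN} constructed
$\varphi$-regular flows of embedded curves from the scheme of Almgren, Taylor
and Wang \cite{ATW}, and Bellettini and Novaga \cite{BN} proved that such flows
are unique. Global weak solutions in all dimensions are also available, see
\cite{CMP} and the survey \cite{GP}. These results for general norms concern
boundaries of sets.

For immersed curves and a general norm, the only proof we know is that of
\cite{MNP}. It smooths the norm, and then smooths the curve by rolling Wulff
shapes along local graphs and gluing the pieces. The regularized problems are
solved by Angenent's theorem and continued up to a common time by estimates on
the curvature and on all its derivatives. The limit is identified by means of
local distance functions.

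The purpose of this paper is to show that one can work with the given norm and
the given curve throughout, and without any parabolic theory. We discretize
time and take as unknown the position of the Cahn-Hoffman vector on the Wulff
shape. Each step is then the minimization of a Dirichlet integral plus a
bounded potential, for one scalar function on the circle. A single integration
by parts bounds the curvature, and the consistency errors form a telescoping
sum. In the limit we use that the normal velocity, multiplied by the length
element, is a Jacobian determinant. No result on curvature flows is assumed.

Several ingredients have precedents. The parametrization of a convex curve by
swept area is the basis of Lokutsievskiy's convex trigonometry \cite{Lo}.
Describing a moving curve by an angle and a length element is a familiar device
\cite{HLS,MS}, and minimizing movements for the tangent angle are used in
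\cite{OPW} for elastic flows. The curvature bound in Lemma~\ref{lemstep} is a
one-dimensional relative of the truncation estimates in \cite{BCCN} and
\cite[Lemma~2]{CN}, and the existence time we obtain is the one found in
\cite[Proposition~1]{MNP} for smooth flows. The weak continuity of Jacobians is
classical, see for instance \cite{Ba}.

\smallskip

The paper is arranged as follows. Section~\ref{secnot} contains the definitions.
In Section~\ref{secapp} we build the time-discrete flows and estimate them, and
in Section~\ref{secex} we let the time step go to zero.

\section{Notation and preliminary definitions}\label{secnot}

Let $S^1=\R/2\pi\mathbb Z$, and write $p\wedge q=p_1q_2-p_2q_1$ for
$p,q\in\R^2$. A \emph{closed curve} is a Lipschitz map $u:S^1\to\R^2$ with
$u_x\ne0$ a.e. We set $\partial_s=|u_x|^{-1}\partial_x$, $\tau=u_s$ and
$\nu=(\tau_2,-\tau_1)$, so that $p\cdot\nu=p\wedge\tau$. (The opposite normal is
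used in \cite{MNP}. Since norms are even, the definitions below are unaffected
if $\nu$ and $n$ both change sign.) Integrals with no specified domain are taken
over $S^1$ with respect to $x$.

\subsection{Anisotropies}

We fix a norm $\varphi$ on $\R^2$, with \emph{Wulff shape} $W=\{\varphi\ls1\}$
and dual norm $\varphi^\circ(q)=\max_{p\in W}p\cdot q$. It is convenient to
rotate the latter and to use the norm
\[
\psi(q):=\max_{p\in W}\,p\wedge q=\varphi^\circ(q_2,-q_1).
\]
The \emph{normalized tangents} to $W$ at $p\in\partial W$ form the convex set
\[
\Tan(p):=\{\xi\in\R^2:\ p\wedge\xi=1,\ \psi(\xi)\ls1\}.
\]
Since $W=-W$, every normalized tangent $\xi$ satisfies
\begin{equation}\label{sym}
\psi(\xi)=1\qquad\text{and}\qquad |p'\wedge\xi|\ls1\quad\text{for all }p'\in W.
\end{equation}

We parametrize $\partial W$ by twice the swept area. With
$v_\theta=(\cos\theta,\sin\theta)$, let
\[
\gamma(a):=\frac{v_\theta}{\varphi(v_\theta)},\qquad\text{where}\quad
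a=\int_0^\theta\frac{d\vartheta}{\varphi(v_\vartheta)^2}.
\]
Then $\gamma:\R\to\partial W$ is a periodic, locally bi-Lipschitz covering map.
If $\omega$ denotes the area of $W$, then increasing $a$ by $\omega$ increases
$\theta$ by $\pi$. Hence
\begin{equation}\label{half}
\gamma(a+\omega)=-\gamma(a),\qquad
\gamma(a)\wedge\gamma(b)>0\quad\text{if }0<b-a<\omega .
\end{equation}
By convexity, $\gamma$ has right and left derivatives $\gamma'_\pm$ everywhere,
and these are directions of supporting lines of $W$. As
$\gamma\wedge\gamma'_\pm=|\gamma|^2\,d\theta/da=1$, we have
\begin{equation}\label{tan}
\gamma'_\pm(a)\in\Tan(\gamma(a))\qquad\text{for every }a\in\R.
\end{equation}

\begin{lem}\label{lemfrenet}
Let $\alpha:\R\to\R$ be Lipschitz, let $n=\gamma(\alpha)$, and let
$\xi(x)\in\Tan(n(x))$ for a.e.\ $x$. Then $n_x=\alpha_x\xi$ a.e.
\end{lem}

\begin{proof}
Take a point $x$ where $\alpha$ and $n$ are differentiable and
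$\xi(x)\in\Tan(n(x))$. The function $y\mapsto n(y)\wedge\xi(x)$ is maximal at
$x$, so $n_x$ is a multiple of $\xi$. Also $n_x=\alpha_x\gamma'_\pm(\alpha)$ for
one of the two signs, so $n\wedge n_x=\alpha_x$. Since $n\wedge\xi=1$, the
multiple is $\alpha_x$.
\end{proof}

\subsection{$\varphi$-regular curves}

The next two definitions are those of \cite{MNP}.

\begin{defi}\label{defcurve}
A \emph{Cahn-Hoffman field} for a closed curve $u$ is a map $n:S^1\to\R^2$,
Lipschitz with respect to arc length, such that
$n\in\partial\varphi^\circ(\nu)$ a.e., that is,
\begin{equation}\label{CH}
n\in W\qquad\text{and}\qquad n\wedge u_x=\psi(u_x)\qquad\text{a.e.}
\end{equation}
We write $\div n=n_s\cdot\tau$. The curve is \emph{$\varphi$-regular} if it has
such a field and each point of $S^1$ has a neighborhood on which $u$
parametrizes a Lipschitz graph. Its \emph{anisotropic curvature} is
$\kappa_\varphi=-\div N$, where $N$ minimizes
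$\mathcal K(n)=\int(\div n)^2\psi(u_x)$ among the Cahn-Hoffman fields.
\end{defi}

A Cahn-Hoffman field takes values in $\partial W$, so it lifts to
$n=\gamma(\alpha)$ with $\alpha:\R\to\R$ Lipschitz. By \eqref{CH},
$u_x/\psi(u_x)\in\Tan(n)$, and Lemma~\ref{lemfrenet} gives
\begin{equation}\label{par}
n_x=(\div n)\,u_x,\qquad \div n=\frac{\alpha_x}{\psi(u_x)}\qquad\text{a.e.}
\end{equation}
Moreover $\|n_s\|_\infty>0$, because a constant $n$ would give
$\int\psi(u_x)=n\wedge\int u_x=0$.

\subsection{$\varphi$-regular flows}

\begin{defi}\label{defflow}
A Lipschitz map $u:S^1\times[0,T]\to\R^2$ is a \emph{$\varphi$-regular flow} if
each $u(\cdot,t)$, $t\in[0,T]$, is a $\varphi$-regular curve, and one can choose
Cahn-Hoffman fields $n(\cdot,t)$ for these curves so that
$\sup_t\|n_s(\cdot,t)\|_\infty<\infty$ and
\begin{equation}\label{flow}
u_t\cdot\nu=-(\div n)\,n\cdot\nu\qquad\text{for a.e.\ }(x,t).
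\end{equation}
\end{defi}

Multiplying by $|u_x|$ and using \eqref{par}, we see that \eqref{flow} is
equivalent to
\begin{equation}\label{jac}
u_t\wedge u_x=-\,n\wedge n_x .
\end{equation}
The link with \eqref{law} is explained in Remark~\ref{remmin}.

\section{Approximation of $\varphi$-regular flows}\label{secapp}

We call \emph{state} a triple $(\alpha,\xi,g)$ in which $\alpha:\R\to\R$ is
Lipschitz, $n:=\gamma(\alpha)$ and $\alpha_x$ are $2\pi$-periodic, $\xi$ and $g$
are measurable on $S^1$, $\xi\in\Tan(n)$ a.e., and $g$ lies between two positive
constants. Its \emph{curvature} is $\kappa:=\alpha_x/g$. A $\varphi$-regular
curve of constant speed, together with a Cahn-Hoffman field, defines a state
with $g=\psi(u_x)$, $u_x=g\xi$ and $\kappa=\div n$. For a general state we do
\emph{not} require that $\int g\xi=0$.

To motivate the scheme, suppose for a moment that everything is smooth and that
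$u_t=-\kappa n$. Differentiating in $x$, we find
\[
g\,\xi\wedge\xi_t=\kappa_x,\qquad g_t=-\kappa^2g .
\]
We shall take an implicit step in the first equation with $g$ frozen, and then
an explicit step in the second.

\subsection{One time step}

\begin{lem}\label{lemstep}
For every $M\gs1$ there is $h_0=h_0(\varphi,M)>0$ with the following property.
Let $0<h\ls h_0$, and let $(\alpha,\xi,g)$ be a state with $1/M\ls g\ls M$ and
$|\kappa|\ls K\ls M$. Then there is a state $(\tilde\alpha,\tilde\xi,g)$ such
that, with
\[
\tilde n:=\gamma(\tilde\alpha),\qquad k:=\tilde\alpha_x/g,\qquad
e:=1-\tilde n\wedge\xi\gs0,
\]
the function $k$ is Lipschitz and
\begin{enumerate}[\rm(i)]
\item $\displaystyle\int ge\ls\frac h2\int g\,(\kappa^2-k^2)$,
\item $g\xi-h\,(k\tilde n)_x=g\,(1-hk^2-e)\,\tilde\xi$ \ a.e.,
\item $|k|\ls K$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $C$ denotes positive constants depending only on $\varphi$ and $M$.

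\smallskip
\noindent{\it Step 1: minimization.} Consider
\[
J(b):=\int\Big(\frac{h\,b_x^2}{2g}+g\,\big(1-\gamma(b)\wedge\xi\big)\Big),
\qquad b\in\alpha+H^1(S^1).
\]
The second term of the integrand is nonnegative, Lipschitz in $b$ and
$2\omega$-periodic in $b$. We may therefore restrict the mean of $b-\alpha$ to
$[0,2\omega]$, and the direct method yields a minimizer $\tilde\alpha$. Since
$n\wedge\xi=1$, the inequality $J(\tilde\alpha)\ls J(\alpha)$ is exactly (i).

\smallskip
\noindent{\it Step 2: the Euler-Lagrange equation.} Let $\eta\gs0$ be smooth on
$S^1$. The right derivatives of $\eps\mapsto J(\tilde\alpha\pm\eps\eta)$ at $0$
exist by dominated convergence and are nonnegative, that is,
\[
\pm\int\big(hk\,\eta_x+g\,(\xi\wedge\gamma'_\pm(\tilde\alpha))\,\eta\big)\gs0 .
\]
So $g\,\xi\wedge\gamma'_-(\tilde\alpha)\ls hk_x\ls
g\,\xi\wedge\gamma'_+(\tilde\alpha)$ in the sense of distributions. It follows
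that $k$ and $\tilde\alpha$ are Lipschitz and that
\begin{equation}\label{EL}
hk_x=g\;\xi\wedge\tilde\xi\qquad\text{a.e.},
\end{equation}
where $\tilde\xi$ is a measurable convex combination of
$\gamma'_\pm(\tilde\alpha)$. By \eqref{tan}, $\tilde\xi\in\Tan(\tilde n)$.
As $\tilde n\wedge\tilde\xi=1$, we have
$\xi=(\tilde n\wedge\xi)\,\tilde\xi+(\xi\wedge\tilde\xi)\,\tilde n$, and
\eqref{EL} turns this into
\begin{equation}\label{dec}
g\xi=g\,(1-e)\,\tilde\xi+hk_x\,\tilde n .
\end{equation}
Lemma~\ref{lemfrenet} gives $\tilde n_x=gk\,\tilde\xi$, and (ii) follows.

\smallskip
\noindent{\it Step 3: $n$ and $\tilde n$ are nowhere opposite.} By (i),
$\int ge\ls Ch$ and $\int\tilde\alpha_x^2\ls C$. In particular $n+\tilde n$ is
$\frac12$-H\"older continuous with constant $C$. If it vanished at some $x_0$,
we would have
\[
e=2-(n+\tilde n)\wedge\xi\gs2-C|x-x_0|^{1/2}\qquad\text{a.e.},
\]
and so $\int ge\gs1/C$. This is impossible for $h\ls h_0$, if $h_0$ is small.
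By \eqref{half}, the continuous periodic function $w:=\tilde\alpha-\alpha$ thus
avoids the odd multiples of $\omega$. After subtracting a multiple of $2\omega$
from $\tilde\alpha$, we have $|w|<\omega$, and then $w$ has the same sign as
$n\wedge\tilde n$.

\smallskip
\noindent{\it Step 4: the curvature bound.} Take the wedge product of $n$ with
\eqref{dec}. By \eqref{sym},
\[
hk_x\,(n\wedge\tilde n)
=g\,\big(1-(\tilde n\wedge\xi)(n\wedge\tilde\xi)\big)\gs0,
\]
so that $wk_x\gs0$ a.e. Let $f(r)=(r-K)^+-(-r-K)^+$. This function is
nondecreasing and Lipschitz, and $(k-\kappa)f(k)\gs f(k)^2$ because
$|\kappa|\ls K$. Since $w_x=g\,(k-\kappa)$, we obtain
\[
0\ls\int w\,\partial_x\big(f(k)\big)=-\int g\,(k-\kappa)f(k)\ls-\int g\,f(k)^2 .
\]
Hence $f(k)=0$, which is (iii).
\end{proof}

\subsection{The discrete flow}

\begin{prop}\label{propapp}
Let $u_0$ be a $\varphi$-regular curve of constant speed with Cahn-Hoffman field
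$n_0$. Let $K_0=\|(n_0)_s\|_\infty$, $0<T<1/(2K_0^2)$ and $Q=S^1\times[0,T]$.
There is a constant $C$ such that, for every sufficiently small $h$ with
$T/h\in\mathbb N$, there exist a Lipschitz map $u_h:Q\to\R^2$ with
$u_h(\cdot,0)=u_0$, and measurable maps $n_h:Q\to W$ and $g_h,k_h:Q\to\R$,
such that
\begin{equation}\label{A}
\partial_tu_h=-k_hn_h,\qquad n_h\wedge\partial_xn_h=g_hk_h
\qquad\text{a.e.\ in }Q.
\end{equation}
Moreover, for every $t\in[0,T]$, the map $n_h(\cdot,t)$ is $C$-Lipschitz,
$|k_h|\ls C$, $1/C\ls g_h\ls C$, and
\begin{equation}\label{B}
\int\big|\psi(\partial_xu_h)-g_h\big|
+\int\big|n_h\wedge\partial_xu_h-g_h\big|\ls Ch .
\end{equation}
\end{prop}

\begin{proof}
From now on, the constants $C$ depend only on $\varphi$, $u_0$, $K_0$ and $T$.

\smallskip
\noindent{\it Step 1: iteration.} Let $(\alpha^0,\xi^0,g^0)$ be the state
defined by $u_0$ and $n_0$, and let $u^0=u_0$. Given the $j$-th state, with
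$jh<T$, Lemma~\ref{lemstep} produces $\alpha^{j+1}:=\tilde\alpha$,
$\xi^{j+1}:=\tilde\xi$, $n^{j+1}:=\tilde n$, $k^j:=k$ and $e^j:=e$. We put
\[
g^{j+1}:=g^j\big(1-h(k^j)^2\big),\qquad u^{j+1}:=u^j-h\,k^jn^{j+1},
\]
so that the new state has curvature $\kappa^{j+1}=k^j/(1-h(k^j)^2)$.
To see that the construction can be continued up to time $T$, set
$K_j:=(K_0^{-2}-2jh)^{-1/2}\ls(K_0^{-2}-2T)^{-1/2}$. We claim that
\begin{equation}\label{ind}
|\kappa^j|\ls K_j,\qquad\frac{K_0}{K_j}\,g^0\ls g^j\ls g^0 .
\end{equation}
This is true for $j=0$. If it is true for some $j$ with $jh<T$, then
Lemma~\ref{lemstep} applies with an $M$ independent of $j$ and $h$, and (iii)
gives $|k^j|\ls K_j$. Therefore
\[
1-h(k^j)^2\gs1-hK_j^2\gs(1-2hK_j^2)^{1/2}=K_j/K_{j+1},
\]
and \eqref{ind} follows for $j+1$.

\smallskip
\noindent{\it Step 2: the errors telescope.} Let $D_j:=\int g^j(\kappa^j)^2$.
We have
\[
D_{j+1}=\int\frac{g^j(k^j)^2}{1-h(k^j)^2}\ls\int g^j(k^j)^2+Ch,
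\]
so (i) yields $\int g^je^j\ls\frac h2(D_j-D_{j+1}+Ch)$. Summing over the $T/h$
steps,
\begin{equation}\label{tel}
\sum_j\int g^je^j\ls\frac h2\,(D_0+CT)\ls Ch .
\end{equation}
Now let $r^j:=u^j_x-g^j\xi^j$. Then $r^0=0$, and (ii) says that
$r^{j+1}=r^j-g^je^j\xi^{j+1}$. Hence $\|r^j\|_{L^1}\ls Ch$ for all $j$.

\smallskip
\noindent{\it Step 3: interpolation.} For $t=(j+\lambda)h$ with $0\ls\lambda<1$
(or $\lambda=1$ if $t=T$), define
\[
u_h:=(1-\lambda)u^j+\lambda u^{j+1},\qquad(n_h,g_h,k_h):=(n^{j+1},g^j,k^j).
\]
Since $n^{j+1}_x=g^jk^j\xi^{j+1}$, we get \eqref{A} and the pointwise bounds.
By Step~2, $\partial_xu_h$ is within $Ch$ of
$z:=(1-\lambda)g^j\xi^j+\lambda g^{j+1}\xi^{j+1}$ in $L^1(S^1)$. Finally,
\[
g^j\gs\psi(z)\gs n^{j+1}\wedge z
=g^j\big(1-(1-\lambda)e^j-\lambda h(k^j)^2\big),
\]
which together with \eqref{tel} proves \eqref{B}.
\end{proof}

\section{Existence of $\varphi$-regular flows}\label{secex}

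\begin{theo}\label{main}
Let $\varphi$ be any norm on $\R^2$, and let $u_0$ be a closed $\varphi$-regular
curve with Cahn-Hoffman field $n_0$. For every $T$ with
$0<T<1/(2\|(n_0)_s\|_\infty^2)$ there is a $\varphi$-regular flow $u$ on $[0,T]$
such that $u(\cdot,0)=u_0$.
\end{theo}

\begin{proof}
We may assume that $u_0$ has constant speed. Indeed, in general
$u_0=\bar u_0\circ\rho$, where $\bar u_0$ has constant speed and $\rho$ is a
Lipschitz homeomorphism of $S^1$ with $\rho'>0$ a.e.; and if $\bar u$ is a
$\varphi$-regular flow, so is $\bar u(\rho(x),t)$.

\smallskip
\noindent{\it Step 1: compactness.} Take $u_h,n_h,g_h,k_h$ from
Proposition~\ref{propapp}. By \eqref{A} and \eqref{B},
\[
|u_h(x,t)-u_h(x',t')|\ls C\,(|x-x'|+|t-t'|+h).
\]
By the Arzel\`a-Ascoli theorem we can fix a sequence $h\to0$ along which $u_h$
converges uniformly to a Lipschitz map $u$, with $u(\cdot,0)=u_0$. We can also
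assume that $n_h\wto n$ and $\partial_xn_h\wto n_x$ weakly* in $L^\infty(Q)$,
where $n\in W$ and $|n_x|\ls C$ a.e. The derivatives of $u_h$ are bounded in
$L^1(Q)$, so they converge to those of $u$ weakly* as measures. Likewise
$\partial_xu_h(\cdot,t)\wto u_x(\cdot,t)$ as measures on $S^1$, for every $t$.

\smallskip
\noindent{\it Step 2: every curve $u(\cdot,t)$ is $\varphi$-regular.} Fix
$t\in[0,T]$. Each subsequence of $n_h(\cdot,t)$ has a further subsequence which
converges uniformly to some $C$-Lipschitz map $m:S^1\to W$. We call any such $m$
a \emph{cluster field} at time $t$. Along this subsequence
$n_h\wedge\partial_xu_h\wto m\wedge u_x$ as measures. By \eqref{B}, $g_h$ and
$\psi(\partial_xu_h)$ have the same limit. Passing to the limit in $g_h\gs1/C$,
and in $\psi(\partial_xu_h)\gs p\wedge\partial_xu_h$ for $p$ in a countable
dense subset of $W$, we find
\begin{equation}\label{cluster}
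m\wedge u_x=\psi(u_x)\gs1/C\qquad\text{a.e.\ in }S^1 .
\end{equation}
Thus $m$ is a Cahn-Hoffman field for $u(\cdot,t)$, with $|m_s|\ls C$.
Furthermore, near any $x_0$ we have $m(x_0)\wedge u_x\gs1/(2C)$ a.e., because $m$
is continuous and $u_x$ is bounded. So the linear coordinate $m(x_0)\wedge u$ is
a bi-Lipschitz function of $x$ near $x_0$, and there $u(\cdot,t)$ parametrizes a
Lipschitz graph.

\smallskip
\noindent{\it Step 3: the limit of the curvature term.} As \eqref{cluster} holds
for all cluster fields, $n_h\wedge u_x\to\psi(u_x)$ in $L^\infty(S^1)$ for every
$t$, along the whole sequence fixed in Step~1. Dominated convergence gives
$n\wedge u_x=\psi(u_x)$ a.e.\ in $Q$. Hence, for a.e.\ $t$, the map $n(\cdot,t)$
is a Cahn-Hoffman field for $u(\cdot,t)$ with $|n_s|\ls C$. At the remaining
times we redefine $n(\cdot,t)$ to be a cluster field.

Let $m$ be any cluster field at time $t$. Both $m-n$ and $m_x$ are parallel to
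$u_x\ne0$, by \eqref{CH} and \eqref{par} respectively, so that
$(m-n)\wedge m_x=0$. But $(m-n)\wedge m_x$ is the weak* limit of
$(n_h-n)\wedge\partial_xn_h$ along the subsequence which defines $m$. Therefore
$(n_h-n)\wedge\partial_xn_h\wto0$ in $L^\infty(S^1)$ for every $t$, again along
the whole sequence. By dominated convergence in $t$, the same holds in
$L^\infty(Q)$. Since $n\wedge\partial_xn_h\wto n\wedge n_x$, we conclude that
\begin{equation}\label{rhs}
n_h\wedge\partial_xn_h\wto n\wedge n_x\qquad\text{weakly* in }L^\infty(Q).
\end{equation}

\smallskip
\noindent{\it Step 4: the equation.} By \eqref{A} and \eqref{B},
\begin{equation}\label{almost}
\partial_tu_h\wedge\partial_xu_h+n_h\wedge\partial_xn_h
=k_h\,(g_h-n_h\wedge\partial_xu_h)\longrightarrow0\qquad\text{in }L^1(Q).
\end{equation}
Every Lipschitz map $v:Q\to\R^2$ satisfies, in the sense of distributions,
\[
2\,v_t\wedge v_x=(v\wedge v_x)_t-(v\wedge v_t)_x .
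\]
For $v=u_h$, each product on the right pairs a uniformly convergent sequence of
continuous maps with a weakly* convergent sequence of measures. Consequently
$\partial_tu_h\wedge\partial_xu_h\to u_t\wedge u_x$ in distributions. With
\eqref{rhs} and \eqref{almost} this gives \eqref{jac}, and so $u$ is a
$\varphi$-regular flow.
\end{proof}

\begin{rem}\label{remmin}
Although Definition~\ref{defflow} does not ask for it, the field $n(\cdot,t)$
minimizes $\mathcal K$ for a.e.\ $t$, so that $u$ solves \eqref{law}. To see
this, let $L(t)=\int\psi(u_x(\cdot,t))$. If $m$ is a Cahn-Hoffman field at time
$t$, then for all $t'$
\[
L(t')-L(t)\gs\int m\wedge\big(u(\cdot,t')-u(\cdot,t)\big)_x
=-\int m_x\wedge\big(u(\cdot,t')-u(\cdot,t)\big).
\]
Choosing $m=n(\cdot,t)$ and exchanging $t$ and $t'$ shows that $L$ is Lipschitz.
Letting $t'\to t$ from both sides, we then get, for a.e.\ $t$ and every $m$,
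\[
L'(t)=-\int m_x\wedge u_t=-\int(\div m)(\div n)\,\psi(u_x).
\]
The last integral is thus independent of $m$, whence
$\mathcal K(m)=\mathcal K(n)+\int(\div m-\div n)^2\psi(u_x)$.
\end{rem}

For $u_0=R\,\partial W$ and its natural Cahn-Hoffman field, the bound on $T$ in
Theorem~\ref{main} is $R^2/2$, the extinction time of the homothetic solution
$\sqrt{R^2-2t}\;\partial W$. Like the proof in \cite{MNP}, ours relies on
compactness and does not address uniqueness. For embedded curves, uniqueness is
proved in \cite{BN}.

\end{document}
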